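\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global blow-up for weakly superlinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note has two purposes: (a) to give a short and elementary proof of the theorem of Le Balc'h and Souplet on global blow-up, with two-sided estimates, for the equation $\partial_tu-\Delta u=Ku\log^p(a+u)1_\omega$ with $1<p<2$; (b) to derive their companion results from the same argument.

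For (a), we bound the quotient of $u$ by the distance to the boundary, from above and from below, by means of one nondecreasing function of time. Both blow-up estimates then follow from the two classical comparisons with the ODE. The only heat kernel bound required is a rough one, which we prove by the maximum principle. The argument needs no regularity of $\omega$, and it identifies the exact constant in the exponent.

For (b), we treat the critical case $p=2$, the continuity of the existence time, and the global and regional blow-up controllability of the linear heat equation.
\end{abstract}

\section{Introduction}

For the equation $\partial_tu-\Delta u=f(u)$, the size of the blow-up set depends on the growth of $f$. For powers and exponentials it can be a single point; see \cite{FML85} and the book \cite{QS19}. Lacey \cite{Lac86} found that, for $f(u)\sim u\log^pu$, blow-up takes place in the whole domain if $1<p<2$, and on a set of positive measure if $p=2$. His argument needs an additional monotonicity property in time, as explained in \cite{LBS,QS26}. Precise asymptotics for radial solutions are due to Galaktionov and V\'azquez \cite{GV93,GV96}.

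Le Balc'h and Souplet \cite{LBS} recently proved global blow-up and two-sided estimates for all nonnegative blow-up solutions in a general bounded domain, even when the reaction acts only on a subdomain. They applied this to blow-up controllability. To our knowledge theirs is the only proof available. It obtains the lower and the upper estimate by two separate methods. We show that one elementary observation gives both.

\medskip

In what follows, $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class $C^2$, $\delta(x)=\dist(x,\partial\Omega)$, and $\omega$ is an arbitrary nonempty open subset of $\Omega$.

\subsection{Blow-up with a localized nonlinearity}

Given $p>1$, $K>0$ and $a\ge1$, put $f(s)=Ks\log^p(a+|s|)$ and consider
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\partial_tu-\Delta u=f(u)1_\omega&\text{ in }(0,T)\times\Omega,\\
u=0&\text{ on }(0,T)\times\partial\Omega,\\
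u(0,\cdot)=u_0&\text{ in }\Omega,
\end{array}
\right.
\end{equation}
where $0\le u_0\in L^\infty(\Omega)$. Let $u\ge0$ be the maximal solution and $T\in(0,\infty]$ its existence time (see \cite{QS19}). If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T$. The blow-up set $B(u_0)$ then consists of the points $x\in\overline\Omega$ such that $u$ is unbounded in every neighborhood of $(T,x)$. It is a closed set.

The main theorem is the following.

\begin{tm}[{\cite[Theorem 1]{LBS}}]\label{T1}
Assume $1<p<2$ and $T<\infty$. Then $B(u_0)=\overline\Omega$, and there are $c,C>0$ such that
\begin{equation}\label{two}
c\exp\bigl[c(T-t)^{-1/(p-1)}\bigr]\le\frac{u(t,x)}{\delta(x)}\le C\exp\bigl[C(T-t)^{-1/(p-1)}\bigr],\quad T/2<t<T,\ x\in\Omega.
\end{equation}
\end{tm}

The inequalities used in its proof also give the next two results.

\begin{tm}[{\cite[Theorem 2]{LBS}}]\label{T2}
Assume $p=2$ and $T<\infty$, and let $d=\diam\omega$. There are $c_1,c_2>0$, depending only on $\Omega$, for which the following holds.
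\begin{itemize}
\item[(i)] The upper bound in \eqref{two} is valid, and $\lim_{t\to T}\min_{\overline B}u(t,\cdot)=\infty$ for some ball $B\subset\subset\omega$.
\item[(ii)] $B(u_0)\subset\{x\,;\ \dist(x,\omega)\le2K^{-1/2}\}$.
\item[(iii)] If $K\le c_1d^{-2}$, the lower bound in \eqref{two} is valid on $\{x\in\Omega\,;\ \dist(x,\omega)<d\}$. Hence $B(u_0)$ contains a neighborhood of $\overline\omega$ in $\overline\Omega$.
\item[(iv)] If $K\le c_2$, the lower bound in \eqref{two} is valid in $\Omega$. Hence $B(u_0)=\overline\Omega$.
\end{itemize}
\end{tm}

\begin{tm}[{\cite[Theorem 4]{LBS}}]\label{T3}
For every $p>1$, the time $T\in(0,\infty]$ is a continuous function of $(K,u_0)$, where $K\ge0$ and $0\le u_0\in L^\infty(\Omega)$. If $\omega=B(x_0,r)$ with $0<r<\delta(x_0)$, it is a continuous function of $(K,u_0,r)$.
\end{tm}

\begin{rmk}
(a) For $p<2$ we actually obtain
$$\lim_{t\to T}\,(T-t)^{1/(p-1)}\log\frac{u(t,x)}{\delta(x)}=\bigl[(p-1)K\bigr]^{-1/(p-1)},\quad\text{uniformly in }\Omega,$$
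with an error bound (Theorem~\ref{sharp}). This seems to be new outside the radial setting of \cite{GV96}.

\smallskip

(b) In \cite{LBS}, the blow-up theorems assume that $\omega$ is a $C^2$ domain, and the number $2$ in Theorem~\ref{T2}(ii) is an unspecified constant $C_0(N)$. The lower bound of \cite[Theorem 2(iii)]{LBS} is written on $\overline\omega$ without the factor $\delta$. It follows from ours when $\omega\subset\subset\Omega$. Otherwise the boundary condition forces this factor, which does appear in \cite[Theorem 2.1]{LBS}.

\smallskip

(c) Theorems 2.1 and 3.1 of \cite{LBS} give one-sided estimates for wider classes of nonlinearities. We do not reprove those extensions.
\end{rmk}

\begin{rmk}\label{ideas}
In \cite{LBS}, the lower bound in \eqref{two} goes through an auxiliary equation with a power nonlinearity, the nonlinear $L^1_\delta$--$L^\infty$ theory of \cite{FSW01} and the sharp heat kernel estimate of \cite{Zha02}. The upper bound goes through a space-time $L^1$ estimate obtained with a squared eigenfunction, an interpolation and iteration argument, and a gradient bound for the heat kernel. Our proof of Theorem~\ref{T1} uses none of these. It runs as follows.
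\begin{itemize}
\item While $u\le M$, the reaction multiplies the solution by at most $e$ over a time of order $\log^{-p}M$. Linear smoothing over such a time costs only a power of $\log M$, which is absorbed by $M$.
\item Hence $u/\delta$ is bounded above, up to logarithms, by the weighted amount of heat $m(t)$ supplied before time $t$. It is also bounded below by $e^{-C/\tau}m(t-\tau)$.
\item The supremum and the infimum of $u/\delta$ are thus comparable. The classical lower bound on $\sup u$ and Kaplan's upper bound on the minimum of $u$ over a ball therefore spread to all of $\Omega$.
\end{itemize}

The two ODE bounds come from \cite{Kap63} and \cite[Proposition 23.1]{QS19}. Bounding $u$ from below by the integrated source, through the heat kernel, is an idea of \cite{Lac86,LBS}. A time step adapted to the size of the potential $f(u)/u$ was used in control theory in \cite{FCZ00}. For elliptic equations, Sirakov \cite{Sir20} derives a priori bounds by passing from the infimum to the supremum with Harnack-type inequalities. What we add is inequality \eqref{up} below and its use in both directions.
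\end{rmk}

\subsection{Blow-up controllability}

Now let $T>0$ be prescribed, let $u_0\in L^\infty(\Omega)$ have any sign, and consider
\begin{equation}\label{HC}
\partial_tu-\Delta u=h1_\omega\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0,\cdot)=u_0.
\end{equation}

\begin{tm}[{\cite[Theorems 5 and 6]{LBS}}]\label{T4}
(i) Let $1<p<2$. There are $k,K>0$ such that, with
$$h=k\ \text{ on }(0,T/2),\qquad h=Ku\log^p(2+|u|)\ \text{ on }(T/2,T),$$
the solution of \eqref{HC} blows up exactly at time $T$ and satisfies \eqref{two}. In particular $B(u_0)=\overline\Omega$.

\smallskip

(ii) Let $x_0\in\omega$ and $r_0>0$. There are $a=a(N)\ge2$, $k>0$, $\eps\in(0,T/2)$ and $r\in(0,r_0)$ such that, with
$$h=k\ \text{ on }(0,T-\eps),\qquad h=\tfrac14r^{-2}u\log^2(a+|u|)1_{B(x_0,r)}\ \text{ on }(T-\eps,T),$$
the solution of \eqref{HC} blows up exactly at time $T$, satisfies \eqref{two} with $p=2$ for $x\in\overline B(x_0,r)$, and
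$$\overline B(x_0,r)\subset B(u_0)\subset B(x_0,6r)\subset\omega.$$
\end{tm}

Section~\ref{S2} contains the entire proof of Theorem~\ref{T1}. Theorems~\ref{T2} and \ref{T3} are proved in Section~\ref{S3}, and Theorem~\ref{T4} in Section~\ref{S4}.

\section{Lower and upper estimates}\label{S2}

\subsection{A more precise result}

Set $\beta=1/(p-1)$ and $\gamma=(\beta+1)/2$. When $T<\infty$, let
$$\ell(t)=\bigl[(p-1)K(T-t)\bigr]^{-\beta},\quad t<T,$$
which is the solution of $\ell'=K\ell^p$ blowing up at time $T$.

\begin{thm}\label{sharp}
Assume $1<p\le2$ and $T<\infty$. There is $C>0$ such that the solution of \eqref{P} satisfies
\begin{equation}\label{asym}
\Bigl|\log\frac{u(t,x)}{\delta(x)}-\ell(t)\Bigr|\le C(T-t)^{-\gamma},\quad T/2\le t<T,\ x\in\Omega.
\end{equation}
\end{thm}

If $p<2$, then $\gamma<\beta$, so the right side of \eqref{asym} is at most $\frac12\ell(t)+C'$. This gives Theorem~\ref{T1}. If $p=2$, then $\gamma=\beta=1$, and we get the upper bound in Theorem~\ref{T2}(i).

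\subsection{Preliminaries and notation}

The letters $c,C$ stand for positive constants which may depend on the data, but not on the time and space variables. Let $S(t)$ be the Dirichlet heat semigroup of $\Omega$ and $G$ its kernel. This kernel is positive, continuous and symmetric, and $G(t,x,y)\le(4\pi t)^{-N/2}e^{-|x-y|^2/4t}$. With $F=f(u)1_\omega$, we have
\begin{equation}\label{duh}
u(t)=S(t)u_0+\int_0^tS(t-\sigma)F(\sigma)\,d\sigma.
\end{equation}

We use two classical lemmas. The first is a weak form of the kernel bounds in \cite{Dav87,Zha02}. A direct proof is given in Section~\ref{Sker}.

\begin{lm}\label{ker}
Let $\nu=\frac N2+2$ and $0<T_1<\infty$. There is $C=C(\Omega,T_1)$ such that
$$e^{-C/t}\le\frac{G(t,x,y)}{\delta(x)\delta(y)}\le Ct^{-\nu},\quad 0<t\le T_1,\ x,y\in\Omega.$$
\end{lm}

\begin{lm}\label{ode}
Let $p>1$.
\begin{itemize}
\item[(i)] If $T<\infty$, then $a+\|u(t)\|_\infty\ge e^{\ell(t)}$ for $0<t<T$.
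\item[(ii)] Let $B\subset\subset\omega$ be a ball, $\lambda_B$ its first Dirichlet eigenvalue and $b=(\lambda_B/K)^{1/p}$. For every finite $T'\le T$,
$$\min_{\overline B}u(t,\cdot)\le\exp\Bigl(b+\bigl[(p-1)K(T'-t)\bigr]^{-\beta}\Bigr),\quad 0<t<T'.$$
\end{itemize}
\end{lm}

\begin{proof}
(i) Otherwise $a+\|u(t_0)\|_\infty\le e^{\ell(t_0-\eps)}$ for some $t_0$ and some $\eps>0$. On $[t_0,T]$, the function $v(t)=e^{\ell(t-\eps)}-a$ is nonnegative and bounded, and $v'=K(a+v)\log^p(a+v)\ge f(v)$. By comparison $u\le v$ on $[t_0,T)$, which contradicts blow-up.

(ii) Let $\varphi$ be the first eigenfunction of $B$, with $\int_B\varphi=1$, and put $\phi(t)=\int_Bu(t)\varphi\ge\min_{\overline B}u(t,\cdot)$. Since $f$ is convex on $[0,\infty)$ and $u\ge0$ on $\partial B$, Green's formula and Jensen's inequality give
\begin{equation}\label{kap}
\phi'\ge f(\phi)-\lambda_B\phi.
\end{equation}
We may assume that $y=\log\phi-b$ is positive at time $t$. While $y>0$, we have $y'\ge K(y+b)^p-Kb^p\ge Ky^p$. So $y$ stays positive on $[t,T')$, and $(y^{1-p})'\le-(p-1)K$ there. Integrating, we obtain $y(t)^{1-p}\ge(p-1)K(T'-t)$.
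\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Define the nondecreasing function
$$m(t)=\int_\Omega u_0\,\delta\,dy+\int_0^t\!\int_\omega F\,\delta\,dy\,d\sigma.$$
Since $T<\infty$, we have $u_0\not\equiv0$, so $m(0)>0$. Steps 1 and 2 are valid for every $p>1$.

\medskip

{\bf Step 1.} {\it Lower bound for $u$ in terms of $m$.}
Discard the times $\sigma>s$ in \eqref{duh} and apply the lower bound of Lemma~\ref{ker}. This gives
\begin{equation}\label{low}
\frac{u(t,x)}{\delta(x)}\ge e^{-C/(t-s)}\,m(s),\quad 0\le s<t<T,\ x\in\Omega.
\end{equation}

\smallskip

{\bf Step 2.} {\it Upper bound for $u$ in terms of $m$.}
With $q=\nu p$, we show that
\begin{equation}\label{up}
\frac{u(t,x)}{\delta(x)}\le C\,m(t)\log^q\bigl(2+m(t)\bigr),\quad T/2\le t<T,\ x\in\Omega.
\end{equation}
For such $t$, put
$$M(t)=a+2+\sup_{\sigma\le t}\|u(\sigma)\|_\infty,\qquad \theta=\bigl[(K+2/T)\log^pM(t)\bigr]^{-1}.$$
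Then $\theta<t$, and $\partial_tu-\Delta u\le u/\theta$ up to time $t$. By the maximum principle and \eqref{duh},
$$u(t)\le e\,S(\theta)u(t-\theta)=e\Bigl(S(t)u_0+\int_0^{t-\theta}S(t-\sigma)F(\sigma)\,d\sigma\Bigr).$$
On the right, the semigroup is evaluated only at times in $[\theta,T]$. Hence Lemma~\ref{ker} yields
\begin{equation}\label{up0}
\frac{u(t,x)}{\delta(x)}\le C\theta^{-\nu}m(t)\le C\,m(t)\log^qM(t).
\end{equation}
The last expression is nondecreasing in $t$, and $m(t)\ge m(0)>0$. Therefore
$$M(t)\le M(T/2)+C\,m(t)\log^qM(t)\le C\,m(t)M(t)^{1/2}.$$
Thus $M(t)\le Cm(t)^2$, and inserting this in \eqref{up0} proves \eqref{up}.

\medskip

{\bf Step 3.} {\it Size of $m$.}
Let $t$ be close to $T$ and put $\tau=\frac12(T-t)^\gamma$. Since $\gamma\ge1$, we have $\tau\le\frac12(T-t)$, so that $\ell'\le C(T-t)^{-\beta-1}\le C\tau^{-2}$ on $[t-\tau,t+\tau]$. Consequently
\begin{equation}\label{tau}
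|\ell(t\pm\tau)-\ell(t)|\le C/\tau,\qquad\text{and also}\qquad 1\le\log\ell(t)\le C/\tau.
\end{equation}
Lemma~\ref{ode}(i) and \eqref{up} give $e^{\ell}\le Cm\log^q(2+m)$. At each time near $T$, either $m\ge e^\ell$ or $\log(2+m)\le2\ell$. In both cases
\begin{equation}\label{mlow}
\log m(t)\ge\ell(t)-C\log\ell(t).
\end{equation}
Next fix a ball $B\subset\subset\omega$. Apply \eqref{low} between the times $t$ and $t+\tau$, at a minimum point of $u(t+\tau,\cdot)$ on $\overline B$. By Lemma~\ref{ode}(ii) and \eqref{tau},
\begin{equation}\label{mup}
\log m(t)\le\ell(t+\tau)+C/\tau\le\ell(t)+C/\tau.
\end{equation}

\smallskip

{\bf Step 4.} {\it Conclusion.}
By \eqref{up}, \eqref{mup} and \eqref{tau},
$$\log\frac{u(t,x)}{\delta(x)}\le\log m(t)+q\log\log\bigl(2+m(t)\bigr)+C\le\ell(t)+C/\tau.$$
By \eqref{low} with $s=t-\tau$, \eqref{mlow} at time $t-\tau$, and \eqref{tau},
$$\log\frac{u(t,x)}{\delta(x)}\ge\log m(t-\tau)-C/\tau\ge\ell(t)-C/\tau.$$
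This is \eqref{asym} on some interval $(t_1,T)$. On $[T/2,t_1]$ we have $c\le u/\delta\le C$, by \eqref{low} with $s=0$ and \eqref{up}. \qed

\subsection{Proof of Lemma~\ref{ker}}\label{Sker}

{\bf Step 1.} {\it Upper bound.}
Let $\zeta\in C^1(\overline\Omega)$ solve $-\Delta\zeta=1$ with zero boundary values. By the maximum principle, $w(t)=S(t)1$ is nonincreasing in $t$, and
\begin{equation}\label{tors}
t\,w(t)\le\int_0^tw(\sigma)\,d\sigma\le\zeta\le C\delta.
\end{equation}
Write $S(3t)=S(t)S(t)S(t)$ and bound the middle kernel by $t^{-N/2}$. We get
$$G(3t,x,y)\le t^{-N/2}w(t,x)w(t,y)\le Ct^{-\nu}\delta(x)\delta(y).$$

\smallskip

{\bf Step 2.} {\it Lower bound on one ball.}
Fix $D=\overline B(x_0,r)$ with $B(x_0,5r)\subset\Omega$, and let $z\in D$. The difference between the Gaussian kernel and $G(\cdot,\cdot,z)$ is caloric, with zero initial values. On $\partial\Omega$ it is at most $(4\pi t)^{-N/2}e^{-4r^2/t}$, and this function increases for $t\le8r^2/N$. For these times and $x\in D$, the maximum principle gives
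$$G(t,x,z)\ge(4\pi t)^{-N/2}\bigl(e^{-r^2/t}-e^{-4r^2/t}\bigr).$$
Using the positivity and continuity of $G$ for the remaining times, we obtain
\begin{equation}\label{ball}
G(t,x,z)\ge c\,e^{-r^2/t},\quad 0<t\le T_1,\ x,z\in D.
\end{equation}

\smallskip

{\bf Step 3.} {\it Propagation by Hopf's barrier.}
Put $g(t,x)=\min_{z\in D}G(t,x,z)$. Call $y\in\Omega$ \emph{good} if there are $C>0$ and $\eta\in(0,\delta(y))$ such that $g\ge e^{-C/t}$ on $(0,T_1]\times\overline B(y,\eta)$. By \eqref{ball}, the point $x_0$ is good. For a good point $y$, let
$$R=\delta(y),\qquad\rho=|x-y|,\qquad\psi=e^{-\mu\rho^2/t}-e^{-\mu R^2/t}.$$
If $\mu\ge C\eta^{-2}$ is large enough, then for $\eta\le\rho\le R$ and $0<t\le T_1$,
$$\partial_t\psi-\Delta\psi\le\mu t^{-2}\bigl[(1-4\mu)\rho^2+2Nt\bigr]e^{-\mu\rho^2/t}\le0.$$
On this annulus $\psi\to0$ uniformly as $t\to0$. Moreover $\psi=0$ for $\rho=R$, and $\psi\le g$ for $\rho=\eta$. Comparison with each $G(\cdot,\cdot,z)$, $z\in D$, gives $g\ge\psi\ge\mu t^{-1}(R^2-\rho^2)e^{-\mu R^2/t}$ on the annulus. Hence
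\begin{equation}\label{hopf}
g(t,x)\ge e^{-C'/t}\bigl(\delta(y)-|x-y|\bigr),\quad 0<t\le T_1,\ x\in B(y,\delta(y)),
\end{equation}
where $C'$ depends only on $C,\eta,\Omega,T_1$. In particular every point of $B(y,\delta(y))$ is good. The good points thus form an open and closed subset of $\Omega$, which must be $\Omega$.

Since $\Omega$ is $C^2$, there is $\eta>0$ such that each $x\in\Omega$ satisfies $\delta(x)=\delta(y)-|x-y|$ for some $y\in\Omega$ with $\delta(y)\ge2\eta$. (Take $y=x$, or the center of an interior tangent ball.) By compactness, $g\ge e^{-C/t}$ on $\{\delta\ge\eta\}$ with a single $C$. So \eqref{hopf} gives $g(t,x)\ge e^{-C'/t}\delta(x)$ in $\Omega$ with a single $C'$. Finally, for all $x,y\in\Omega$,
$$G(t,x,y)\ge\int_DG(t/2,x,z)\,G(t/2,y,z)\,dz\ge|D|\,e^{-4C'/t}\delta(x)\delta(y).$$
The factor $|D|$ is absorbed in the exponential because $t\le T_1$. \qed

\section{The critical case and the existence time}\label{S3}

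\subsection{Proof of Theorem~\ref{T2}}

For $p=2$ we have $\ell(t)=1/(K(T-t))$, so the size of the constant in \eqref{low} matters. Here, as in \cite{LBS}, we use the following estimate from \cite{Zha02,Cho06}: there are $c,A,t_0>0$, depending only on $\Omega$, such that
$$G(t,x,y)\ge c\,t^{-N/2}\min\Bigl(1,\frac{\delta(x)\delta(y)}t\Bigr)e^{-A|x-y|^2/t},\quad 0<t\le t_0,\ x,y\in\Omega.$$
Together with Lemma~\ref{ker} for $t\ge t_0$, it gives $G\ge c\,\delta(x)\delta(y)e^{-A|x-y|^2/t}$ for $0<t\le T$. For an open set $E\subset\omega$, put $m_E(s)=\int_0^s\!\int_EF\delta$, so that $m=m(0)+m_\omega$. Then \eqref{duh} yields a local form of \eqref{low}:
\begin{equation}\label{loc}
\frac{u(t,x)}{\delta(x)}\ge c\,e^{-A\rho^2/(t-s)}m_E(s)\quad\text{if }E\subset\overline B(x,\rho),\ 0<s<t<T.
\end{equation}

\smallskip

{\bf Step 1.} {\it Exact growth of $m_\omega$.} We show that
\begin{equation}\label{mlim}
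\lim_{s\to T}\,(T-s)\log m_\omega(s)=1/K.
\end{equation}
The lower limit is at least $1/K$ by \eqref{mlow}. Given $\eps\in(0,1)$, write $\omega$ as a finite union of nonempty open sets $E$ of diameter at most $\eps$. For each of them, combine \eqref{loc}, where $\rho=\eps$ and $t=s+\eps(T-s)$, with Lemma~\ref{ode}(ii) on a ball $B\subset\subset E$. This gives
$$\limsup_{s\to T}\,(T-s)\log m_E(s)\le A\eps+\frac1{K(1-\eps)}.$$
The union being finite, $m_\omega$ obeys the same bound. Now let $\eps\to0$.

\medskip

{\bf Step 2.} {\it Proof of (ii).}
Let $R>2K^{-1/2}$ and choose $\alpha\in(1/K,R^2/4)$. By \eqref{up} and \eqref{mlim}, we have $\|F(s)\|_\infty\le Ce^{\alpha/(T-s)}$. If $\dist(x,\omega)\ge R$ and $y\in\omega$, the Gaussian upper bound gives $G(t-s,x,y)\le Ce^{-\alpha/(T-s)}$ for $s<t<T$. By \eqref{duh}, $u$ is bounded on $(0,T)\times\{\dist(\cdot,\omega)\ge R\}$.

\medskip

{\bf Step 3.} {\it Proof of (iii) and (iv).}
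Let $\rho=(4AK)^{-1/2}$. For the points $x\in\Omega$ such that $\omega\subset\overline B(x,\rho)$, we apply \eqref{loc} with $E=\omega$ and $s=2t-T$. By \eqref{mlim}, uniformly in these points,
$$(T-t)\log\frac{u(t,x)}{\delta(x)}\ge\frac1{2K}-\frac1{4K}-o(1)\quad\text{as }t\to T.$$
Times away from $T$ are covered by \eqref{low} with $s=0$. This proves (iii) if $2d\le\rho$, and (iv) if $\diam\Omega\le\rho$. We may thus take $c_1=1/(16A)$ and $c_2=1/(4A\diam^2\Omega)$.

\medskip

{\bf Step 4.} {\it Proof of (i).}
It remains to find the ball, which we do by a covering argument as in \cite{LBS}. With the same $\rho$, write $\omega$ as a union of $n$ nonempty open sets of diameter at most $\rho$. One of them, $E$, satisfies $m_E(s_j)\ge m_\omega(s_j)/n$ along a sequence $s_j\to T$. By \eqref{loc} and \eqref{mlim}, uniformly for $x\in E$ and $\frac12(s_j+T)\le t<T$,
$$(T-s_j)\log\frac{u(t,x)}{\delta(x)}\ge\frac1K-\frac1{2K}-o(1)\quad\text{as }j\to\infty.$$
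So any ball $B\subset\subset E$ has the required property. \qed

\subsection{Proof of Theorem~\ref{T3}}

Take a convergent sequence of data, with corresponding $u_j,T_j,m_j,\omega_j$, and let $u,T,m,\omega$ correspond to the limit. Standard continuous dependence gives $\liminf T_j\ge T$, and $u_j\to u$ in $L^\infty((0,t)\times\Omega)$ for each $t<T$. (When $r$ varies, one uses $1_{\omega_j}\to1_\omega$ in $L^N(\Omega)$ and the $L^N$--$L^\infty$ bound for $S(t)$.)

Suppose that $T<\infty$, so that $K>0$, and that $T_j\ge T+2\eta$ along a subsequence, with $\eta>0$. Fix a ball $B$ with $B\subset\subset\omega_j$ for all large $j$. By Lemma~\ref{ode}(ii) with $T'=T+2\eta$, the numbers $\min_{\overline B}u_j(T+\eta,\cdot)$ are bounded. Inequality \eqref{low} holds for $u_j$ up to time $T+\eta$, with the constant $C(\Omega,T+\eta)$ of Lemma~\ref{ker}. Hence the sequence $m_j(T)$ is bounded. Letting $j\to\infty$, we find that $m$ is bounded on $[0,T)$. By \eqref{up}, so is $u$, a contradiction. \qed

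\section{Proof of the controllability results}\label{S4}

We deduce Theorem~\ref{T4} by the intermediate value argument of \cite[Section 4]{LBS}.

\medskip

{\bf Step 1.} {\it The linear phase, and two facts on the nonlinear phase.}
The constant control $k$ produces $U(t)=S(t)u_0+k\int_0^tS(\sigma)1_\omega\,d\sigma$. By Lemma~\ref{ker} and \eqref{tors}, we can fix $k$ so large that
$$\delta\le U(t)\le C\delta,\quad T/2\le t\le T.$$
Let $v$ solve a problem of the form \eqref{P} with $\delta\le v_0\le C\delta$, and let $T^*$ be its existence time.

First, on compact subintervals of $[0,T^*)$ we have $S(t)v_0\le v(t)\le CS(t)v_0$. Since the first eigenfunction of $\Omega$ is comparable to $\delta$, this gives $c\le v/\delta\le C$ there. So the estimates in Theorem~\ref{T4} need only be checked near $T$.

Second, let $B$ be a ball compactly contained in the reaction region, with $K\log^pa\ge2\lambda_B$. Then \eqref{kap} gives $\phi'\ge\frac12f(\phi)$, whence
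\begin{equation}\label{life}
T^*\le\frac2K\int_{\inf_B\delta}^\infty\frac{ds}{s\log^p(a+s)}.
\end{equation}

\smallskip

{\bf Step 2.} {\it Proof of (i).}
Take $v_0=U(T/2)$ and $a=2$. We have $T^*=\infty$ for $K=0$, and $T^*\to0$ as $K\to\infty$ by \eqref{life}. Theorem~\ref{T3} provides $K>0$ with $T^*=T/2$, and Theorem~\ref{T1} applies.

\medskip

{\bf Step 3.} {\it Proof of (ii).}
Consider \eqref{P} with $p=2$, $K=1/(4r^2)$ and reaction region $B(x_0,r)$. By scaling, we can choose $a=a(N)\ge2$ so that $K\log^2a\ge2\lambda_B$ for $B=B(x_0,r/2)$ and every $r$. Fix $r_1<r_0$ with $B(x_0,6r_1)\subset\omega$.

Since $U$ is bounded, comparison with the ODE gives $\eps\in(0,T/2)$ such that $T^*>\eps$ for $v_0=U(T-\eps)$ and $r=r_1$. By \eqref{life}, $T^*\to0$ as $r\to0$. Theorem~\ref{T3} provides $r\in(0,r_1)$ with $T^*=\eps$, so the controlled solution blows up at time $T$.

Theorem~\ref{T2}(i) and (ii) give the upper estimate and $B(u_0)\subset\overline B(x_0,5r)$. For the lower estimate, apply \eqref{duh} and \eqref{ball} to $v$. For $x\in\overline B(x_0,r)$ and $\eps/2<t<\eps$, we get
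$$v(t,x)\ge c\,e^{-r^2/(\eps-t)}\,m_{B(x_0,r)}(2t-\eps).$$
By \eqref{mlim} and $1/(2K)=2r^2$, the right side equals $\exp[(r^2+o(1))/(\eps-t)]$ as $t\to\eps$. \qed

\end{document}
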